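\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Coexistence of radiationless periodic orbits\\ with open basins of attraction\\ for a classical extended charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A confined charge in its own Maxwell field comes to rest if the Fourier transform $\hat\rho$ of its density has no zeros. We ask whether radiation damping survives without this Wiener condition, at least for generic potentials and generic initial data. It does not. For every smooth radial density such that $\hat\rho$ vanishes on a progression $\omega,2\omega,\ldots$, and for every mass, there is an open set of potentials in which an open set of initial data oscillates forever.

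For the uniformly charged sphere we treat Schott's radiationless orbits of 1933, in the rectilinear case and at arbitrary amplitude. The self-force acts on them as a noninvasive delayed feedback. Below an explicit threshold for the charge, transversally elliptic orbits of high resonance order are half-stable: they attract an open set from higher energies, at the rate $1/t$, and repel towards lower energies. Above the threshold they are linearly unstable. Any number of half-stable orbits can coexist in a harmonic trap.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec1}

The \emph{Abraham model} describes a rigid nonrotating charge, with center $q(t)\in\R^3$ and bare mass $m>0$, in a smooth external potential $V$ and in its own Maxwell field:
\begin{equation}\label{ML}
\begin{aligned}
&\partial_t\bE=\operatorname{curl}\bB-\rho(x-q)\dot q,\qquad \operatorname{div}\bE=\rho(x-q),\\
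&\partial_t\bB=-\operatorname{curl}\bE,\qquad \operatorname{div}\bB=0,\qquad \dot q=p/\sqrt{m^2+p^2},\\
&\dot p=-\nabla V(q)+\int\rho(x-q)\,(\bE+\dot q\times\bB)\,dx .
\end{aligned}
\end{equation}
The density $\rho\neq0$ is radial and supported in $|x|\le R$. We write $\hat\rho(\kappa)=\int e^{-i\kappa x_1}\rho\,dx$. For smooth $\rho$, and $V$ bounded below, finite energy solutions exist globally and are unique; see \cite{KS,Spohn}. Accelerated charges radiate, and so one expects \emph{radiation damping} of all bounded motions:
\begin{equation}\label{damp}
\dot q(t)\to0,\qquad t\to\infty .
\end{equation}
Komech and Spohn \cite{KS} proved \eqref{damp} for sufficiently decaying fields under the \emph{Wiener condition} that $\hat\rho$ has no real zeros. The scalar field case is due to Komech, Spohn and Kunze \cite{KSK}.

Spohn \cite[section 1.5]{Spohn} left it as an open problem whether periodic solutions appear when the Wiener condition fails. For one singular density, the uniformly charged sphere, Schott \cite{Schott} had observed that motions of period $2R$ emit no radiation; see also \cite{BW,Goe}. Exceptional periodic solutions alone, however, would leave \eqref{damp} intact for typical motions. The rigorous evidence has pointed that way. In the scalar model, Kunze \cite{Kunze} gave conditions under which periodic solutions of the linearization at a rest state are destroyed by the nonlinear terms; compare the discussion in \cite[section 9.1.2]{AK}. Komech \cite{Kom} conjectures attraction to stationary states for generic Hamiltonian wave equations without symmetry. Other results concern small charges in scattering situations, or neighborhoods of solitons; see \cite{KK,Kop} and, for the sphere, \cite{Vla}. We are not aware of any result on the nonlinear dynamics near a radiationless orbit. \emph{Our aim is to decide whether \eqref{damp} can fail on open sets of potentials and initial data, and to determine the stability of Schott's orbits.}

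We call $\rho$ \emph{resonant} if, for some $\omega>0$,
\begin{equation}\label{res}
\hat\rho(j\omega)=0,\qquad j=1,2,3,\ldots
\end{equation}
The sphere of charge $e$ is resonant, since $\hat\rho=e\sin(\kappa R)/(\kappa R)$. To write its equation of motion, let $n\in S^2$, let $P_n$ project orthogonally onto $n^\perp$, and put
\begin{equation}\label{not}
\begin{gathered}
\theta_n(t):=t-n\cdot q(t),\qquad U_n(\theta_n(t)):=\frac{P_n\dot q(t)}{1-n\cdot\dot q(t)},\\
L_n(v)\ba:=(1-n\cdot v)\ba+(v\cdot\ba)n .
\end{gathered}
\end{equation}
In the absence of incoming waves, the sphere obeys \emph{Sommerfeld's equation} \cite{Som}
\begin{equation}\label{som}
\dot p=-\nabla V(q)+g\int_{S^2}L_n(\dot q)\,\big[U_n(\theta_n(t)-T)-U_n(\theta_n(t))\big]\,dn ,
\end{equation}
with $T=2R$ and $g=e^2/(32\pi^2R^2)$. This is the limit of \eqref{ML} for thin layers of charge, and we take it as the definition of the dynamics of the sphere. The bracket vanishes on $T$-periodic motions. Hence every nonconstant periodic orbit of the \emph{uncharged equation} $g=0$ with minimal period $T/N$, $N\in\mathbb N$, also solves \eqref{som}. We call it a \emph{Schott orbit of order} $N$.

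Thus the self-force is a noninvasive delayed feedback in the sense of Pyragas \cite{Pyr}. This lets us use the approach of Fiedler, L\'opez Nieto, Rand, Sah, Schneider and de Wolff \cite{F} to the delayed Duffing oscillator. They start from Hamiltonian orbits whose half-periods divide the delay. In the linearization they treat the delay factor as a free complex parameter $\sigma$, expand the trace of an ODE Wronski matrix uniformly in $\sigma$, and pass to high resonance order. Sections \ref{sec3} and \ref{sec4} follow this plan. For earlier reductions of this kind see \cite{Just,HVL}. In \cite{F} the trivial Floquet multiplier is simple, and linearization decides stability. Here the energy balance forces that multiplier to be at least double, and a nonlinear argument is needed as well.

For motions in a ball $|q|\le r$ the self-force has a memory of length at most $h:=2R+2r$. We use histories $q_t(s):=q(t+s)$ in the space $X:=W^{2,\infty}([-h,0],\R^3)$, with norm $\|\cdot\|$. The distance from a periodic orbit $q_*$ is
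\[
\dist(t):=\inf_s\|q_t-(q_*)_s\| .
\]
The \emph{Floquet multipliers} of a $T$-periodic orbit are the nonzero eigenvalues $\mu$ of the time-$T$ map $\Pi$ of the linearized equation. The orbit is \emph{linearly unstable} if $|\mu|>1$ for some multiplier. We call it \emph{half-stable} if it is Lyapunov unstable, and yet each of its neighborhoods contains a nonempty open set of histories whose solutions stay in that neighborhood and satisfy
\begin{equation}\label{rate}
0<\liminf_{t\to\infty}\,t\dist(t)\le\limsup_{t\to\infty}\,t\dist(t)<\infty .
\end{equation}

Our first result concerns the full system \eqref{ML}. Let $\mathcal M$ consist of all $(\bE,\bB,q,p)$ with $C^1$ fields which satisfy the divergence constraints and decay at the Coulomb rate:
\begin{equation}\label{norm}
\|(\bE,\bB)\|_*:=\sup_x\big[(1+|x|)^2|(\bE,\bB)|+(1+|x|)^3|\nabla(\bE,\bB)|\big]<\infty .
\end{equation}
The topology of $\mathcal M$ is given by $\|\cdot\|_*+|q|+|p|$.

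\begin{thm}\label{thm1}
Let $m>0$, and let $\rho\in C_c^\infty(\R^3)$ be radial, nonzero and resonant. Then there is a strictly convex quartic polynomial $V_0$ with the following property. Let $V$ be smooth, bounded below, and sufficiently $C^2$-close to $V_0$ on the unit ball. Then there is a nonconstant radiationless periodic orbit $q_*$ and, for every $\delta>0$, a nonempty open set $\mathcal U\subset\mathcal M$, such that all solutions of \eqref{ML} starting in $\mathcal U$ satisfy
\[
\dist(t)<\delta\qquad\text{for all }t\ge h .
\]
In particular, radiation damping \eqref{damp} fails on an open subset of $\mathcal M$.

If infinitely many of the zeros \eqref{res} are simple, then $V_0$ and $\mathcal U$ can be chosen such that these solutions converge to the orbit at the rate \eqref{rate}.
\end{thm}

No smallness of the charge is assumed. Resonant densities are dense, by section \ref{sec7}, but they are not generic. So the conjecture of \cite{Kom} is not contradicted. The theorem shows that genericity of the potential and of the data cannot replace a condition on $\rho$.

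The orbits of theorem \ref{thm1} have small amplitude. For the sphere we can treat all amplitudes. Let $V$ be even in $x_2$ and in $x_3$. Consider a smooth family $q_*=x(t,E)e_1$ of rectilinear periodic orbits of the uncharged equation. It is parametrized by the value $E$, in a compact interval $I$, of the energy
\[
H:=\sqrt{m^2+p^2}+V(q).
\]
Let $\tau(E)$ be the minimal period, and put
\begin{equation}\label{coef}
\begin{gathered}
M_1:=m(1-\dot x^2)^{-3/2},\qquad M_2=M_3:=m(1-\dot x^2)^{-1/2},\\
Q_j:=\partial_j^2V(q_*),\qquad c_1:=2\pi\int_{-1}^1\frac{1-s^2}{(1-s\dot x)^2}\,ds .
\end{gathered}
\end{equation}
Let $e^{\pm i\vartheta_j}$, $j=2,3$, denote the multipliers over time $\tau$ of the transverse Hill equations $(M_j\dot y)^\cdot+Q_jy=0$. We assume
\begin{equation}\label{ell}
\tau'(E)\neq0,\qquad \vartheta_2(E),\vartheta_3(E)\in\R\setminus\pi\Z,\qquad\text{for all }E\in I .
\end{equation}
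With time averages $\langle\cdot\rangle$, define
\begin{equation}\label{uw}
u:=\tfrac12\big\langle c_1/M_1\big\rangle,\qquad
w:=\tfrac12\Big(\frac{|\tau'|}{\tau}\big\langle c_1^2\dot x^2/M_1\big\rangle\Big)^{1/2},
\end{equation}
\begin{equation}\label{crit}
\gamma_{\rm crit}(E):=\begin{cases}
\big(\pi-\arctan(w/u)\big)/w,&\tau'>0,\\
1/(w-u),&\tau'<0,\ w>u,\\
\infty,&\tau'<0,\ w\le u .
\end{cases}
\end{equation}

\begin{thm}\label{thm2}
Assume \eqref{ell} and fix $\gamma>0$. For $E\in I$, consider $q_*$ as a Schott orbit of order $N$ of \eqref{som}, with $T=N\tau(E)$ and $gT=\gamma$. Then there is $N_0$ such that the following holds for all $N\ge N_0$ and $E\in I$.
\begin{itemize}
\item[(i)] If $\gamma<\gamma_{\rm crit}$ on $I$, and $N\vartheta_2(E),N\vartheta_3(E)\notin2\pi\Z$, then $q_*$ is half-stable.
\item[(ii)] If $\gamma>\gamma_{\rm crit}$ on $I$, then $q_*$ is linearly unstable.
\end{itemize}
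For all sufficiently small $\gamma$, claim (i) holds with $N_0=1$.
\end{thm}

Division of $t$ and $q$ by $\varepsilon$ transforms the data $(V(\cdot/\varepsilon),T,g)$ of \eqref{som} into $(V,T/\varepsilon,\varepsilon g)$. It preserves $\gamma=e^2/(16\pi^2R)$. Large $N$ therefore describes a fixed sphere in a stiff potential.

\begin{cor}\label{cor}
Fix any $m,R>0$ and $e\ne0$, and frequencies $\Omega_j>0$ with irrational $\Omega_2/\Omega_1$ and $\Omega_3/\Omega_1$. Then there is $c>0$ such that, for all small $\varepsilon>0$ outside a countable set, the sphere has at least $c/\varepsilon$ half-stable Schott orbits in the trap $\frac m2\varepsilon^{-2}\sum_j\Omega_j^2x_j^2$.
\end{cor}

To see this, rescale to $V=\frac m2\sum_j\Omega_j^2x_j^2$. Separation of variables gives
\begin{equation}\label{period}
\tau(E)=\frac4{\Omega_1}\int_0^{\pi/2}\frac{1+k\cos^2\phi}{\sqrt{1+\frac k2\cos^2\phi}}\,d\phi,\qquad k=\frac Em-1 ,
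\end{equation}
so $\tau'>0$. For $E\searrow m$ we have $w\to0$, hence $\gamma_{\rm crit}\to\infty$, and $\cos\vartheta_j\to\cos(2\pi\Omega_j/\Omega_1)$. Thus \eqref{ell} and $\gamma<\gamma_{\rm crit}$ hold on some interval $I$ close to $m$. By analyticity and irrationality, $\vartheta_j(E)\in2\pi\mathbb Q$ for at most countably many $E$. Exclude the corresponding values $\varepsilon=T/(N\tau(E))$. The equation $N\tau(E)=T/\varepsilon$ has at least $c/\varepsilon$ solutions $(N,E)\in\mathbb N\times I$, and theorem \ref{thm2}(i) applies to each of them.

Our last result is global. Among rectilinear motions of a weakly charged sphere, the basins fill the energy bands between Schott orbits almost completely.

\begin{thm}\label{thm3}
Fix $m$, $T$, and $V$ even in $x_2$ and in $x_3$. Suppose that the set $E'\le H\le E''$ in the rectilinear phase plane is a compact annulus of nonconstant periodic orbits of the uncharged equation. Suppose that $H=E'$ is its only Schott orbit with $H<E''$. Then there is $C$ such that, for all small $g>0$, every rectilinear history in the annulus with
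\[
E'+Cg\le H(0)\le E''-Cg
\]
generates a solution $(q,p)$ of \eqref{som} which converges to the Schott orbit $H=E'$.
\end{thm}

In section \ref{sec2} we eliminate the field and derive an energy balance, for smooth densities and for the sphere alike. Section \ref{sec3} introduces $\sigma$ and the characteristic equation of Schott orbits. Section \ref{sec4} expands that equation and locates its roots. Section \ref{sec5} constructs the orbits for smooth densities. In section \ref{sec6} we turn the spectral information into an invariant cone and prove the three theorems. Section \ref{sec7} gives examples.

\section{Delay equation and energy balance}\label{sec2}

In this section we reduce \eqref{ML} to a delay equation and expand it near a radiationless orbit. The plane wave decomposition and the convolution form of the radiated energy are classical; see \cite{KS,Spohn}.

Let $\rho$ be smooth. Consider a path with $|q|\le r$ and $|\dot q|<1$ which is constant in the remote past. Its \emph{retarded field} is the solution of Maxwell's equations which starts as the Coulomb field. For $\kappa\in\R$ and $n\in S^2$, the amplitude $\ba:=P_n\hat\bE(\kappa n)-n\times\hat\bB(\kappa n)$ satisfies
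\begin{equation}\label{amp}
\partial_t\ba=-i\kappa\ba-\hat\rho(\kappa)e^{-i\kappa n\cdot q}P_n\dot q .
\end{equation}
By Fourier inversion, $(\bE,\bB)$ is the sum of the instantaneous Coulomb field, which exerts no net force, and of
\[
\frac1{16\pi^3}\int_{S^2}\int_\R\kappa^2e^{i\kappa n\cdot x}(\ba,n\times\ba)\,d\kappa\,dn .
\]
Define
\begin{equation}\label{KG}
K(s):=\frac{s\,\rho(|s|)}{\sqrt2},\qquad G(s):=\int K(s+s')K(s')\,ds' .
\end{equation}
Then $\hat K=-i\kappa\hat\rho/(\sqrt8\,\pi)$. The kernel $G$ is even, is supported in $[-2R,2R]$, and has $\hat G=|\hat K|^2$. We integrate \eqref{amp} and use $\ba+v\times(n\times\ba)=L_n(v)\ba$ and $U_n\,d\theta_n=P_n\dot q\,dt$. The equation of motion becomes
\begin{equation}\label{dde}
\begin{gathered}
\dot p=-\nabla V(q)+F[q]+f(t),\\
F[q](t):=-\int_{S^2}L_n(\dot q(t))\int_0^\infty G(s)\,U_n(\theta_n(t)-s)\,ds\,dn .
\end{gathered}
\end{equation}
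Here $f$ is the Lorentz force of any free field which is present in addition to the retarded one. Since $\theta_n(t)-\theta_n(t-h)\ge2R$, the force $F$ depends on $q_t\in X$ only.

For the sphere, $K=\sqrt g\,(\delta_R-\delta_{-R})$ and $G=g(2\delta_0-\delta_T-\delta_{-T})$. Smooth approximations of $G$ are even, so half of the central mass lies in $s>0$. In the limit, \eqref{dde} with $f=0$ becomes \eqref{som}. The delayed term is evaluated at the time $t-s_n$, where
\begin{equation}\label{sn}
s_n=T+n\cdot\big(q(t)-q(t-s_n)\big)\ge T/2 .
\end{equation}
Histories in $X$ have Lipschitz velocity. Therefore \eqref{som} is uniquely solvable by the method of steps.

We now add the energy of the near field to $H$:
\begin{equation}\label{energy}
\begin{gathered}
\cE(t):=H+\int_{S^2}\mathcal W_n(\theta_n(t))\,dn,\\
\mathcal W_n(\theta):=\frac12\int_{\theta-R}^{\theta+R}\Big|\int_{-\infty}^\theta K(s-\theta')U_n(\theta')\,d\theta'\Big|^2ds .
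\end{gathered}
\end{equation}
For the sphere this means $\mathcal W_n(\theta)=\frac g2\int_{\theta-T}^\theta|U_n|^2$. In both cases $\cE(t)$ is a continuous function of $q_t$.

\begin{prop}\label{pbal}
With $A_n(t):=(K*U_n)(\theta_n(t)-R)$, solutions of \eqref{dde} and of \eqref{som} satisfy
\begin{equation}\label{bal}
\dot\cE=-\frac12\int_{S^2}(1-n\cdot\dot q)\,|A_n(t)|^2\,dn+\dot q\cdot f .
\end{equation}
\end{prop}

\begin{proof}
Differentiation of \eqref{energy} gives
\[
\mathcal W_n'(\theta)=-\tfrac12|(K*U_n)(\theta-R)|^2+U_n(\theta)\cdot\int_0^\infty G(s)U_n(\theta-s)\,ds .
\]
For the sphere this is the identity $\frac12(|U|^2-|U'|^2)=-\frac12|U-U'|^2+U\cdot(U-U')$, with $U=U_n(\theta)$ and $U'=U_n(\theta-T)$. For $\ba\perp n$ we have $\dot q\cdot L_n(\dot q)\ba=\dot q\cdot\ba=\dot\theta_nU_n\cdot\ba$. Hence the second term of $\mathcal W_n'$ cancels the contribution of $F$ to $\dot H=\dot q\cdot(F+f)$.
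\end{proof}

By a \emph{radiationless orbit} we mean a smooth nonconstant $T$-periodic solution $q_*$, for $f=0$, such that $\hat K$ vanishes on $(2\pi/T)\Z$. For smooth $\rho$ the period $T$ need not equal $2R$. Along any $T$-periodic path, $U_n$ is $T$-periodic. Therefore $A_n\equiv0$, and $\cE\equiv\cE_*$ is constant on $q_*$. We choose $r>\max|q_*|$, and the origin of time such that $\dot q_*(0)\ne0$.

\begin{prop}\label{pexp}
Let $q=q_*+y$, with $q_*$ a radiationless orbit. For small $\|y_t\|$,
\begin{align}
\ddot y(t)&=\mathcal L(t)y_t+O(\|y_t\|^2+|f|),\qquad|\ddot y(t)|\le C(\|y_t\|_{C^1}+|f|),\label{e1}\\
A_n(t)&=\mathcal A_n(t)y_t+O(\|y_t\|^2),\label{e2}\\
\eta(y_0)&:=\cE(0)-\cE_*=\ell(y_0)+O(\|y_0\|^2).\label{e3}
\end{align}
The maps $\mathcal L,\mathcal A_n,\ell$ are linear and bounded on $C^1$, and the first two are $T$-periodic. Let $y^{\rm lin}$ solve $\ddot y=\mathcal L(t)y_t$ with the history $y_0$. For fixed $t_1>0$ and small $y_0,f$,
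\begin{equation}\label{e4}
\begin{gathered}
\|y-y^{\rm lin}\|_{W^{2,\infty}(-h,t_1)}\le C\big(\|y_0\|^2+\sup\nolimits_{[0,t_1]}|f|\big),\\
\|y^{\rm lin}\|_{W^{3,\infty}(0,t_1)}\le C\|y_0\| .
\end{gathered}
\end{equation}
Some power of $\Pi$ is compact, and
\begin{equation}\label{left}
\ell\circ\Pi=\ell,\qquad\ell(\dot q_*)=0,\qquad\ell\neq0 .
\end{equation}
The multiplier $1$ has algebraic multiplicity at least two.
\end{prop}

\begin{proof}
For smooth $\rho$, substitute $U_n\,d\theta_n=P_n\dot q\,dt$. Then $F$, $A_n$ and $\cE$ are built from integrals of smooth functions of $q$ and $\dot q$ over $[t-h,t]$. Taylor's formula gives \eqref{e1}--\eqref{e3}.

For the sphere, put $v:=\dot q_*(t)$ and $z(t):=y(t-T)-y(t)$. Equation \eqref{sn} gives $|s_n-T|\le C\|y_t\|_{C^0}$ and
\[
s_n-T=-\frac{n\cdot z}{1-n\cdot v}+O(\|y_t\|^2).
\]
Since $\dot y$ has Lipschitz constant at most $\|y_t\|$, we obtain
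\begin{equation}\label{vel}
\dot q(t-s_n)-\dot q(t)=\dot z+\frac{n\cdot z}{1-n\cdot v}\,\dot v+O(\|y_t\|^2).
\end{equation}
The left side is also $O(\|y_t\|_{C^1})$. This proves \eqref{e1} and \eqref{e2}. Claim \eqref{e3} follows from $\mathcal W_n=\frac g2\int_{t-s_n}^t|P_n\dot q|^2/(1-n\cdot\dot q)\,dt'$.

By Gronwall's inequality, the second estimate in \eqref{e1} yields $\|y_t\|\le C(\|y_0\|+\sup|f|)$ on $[0,t_1]$. The first estimate in \eqref{e1} then gives the first line of \eqref{e4}. The map $\mathcal L(t)$ consists of point values and integrals of $y,\dot y$ with smooth coefficients. Hence $\ddot y^{\rm lin}$ is Lipschitz for $t\ge0$. This proves the second line of \eqref{e4}, and compactness of $\Pi^k$ for $kT\ge h$.

For $f=0$, \eqref{bal} and \eqref{e2} imply $\cE(T)-\cE(0)=O(\|y_0\|^2)$. Thus $\ell\circ\Pi=\ell$. All time shifts of $q_*$ have energy $\cE_*$, so $\ell(\dot q_*)=0$. With the positive definite matrix $M=\partial p/\partial\dot q$ we have
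\[
\ell(y)=\dot q_*(0)\cdot M\dot y(0)+O(\|y\|_{C^0}+\|\dot y\|_{L^1}).
\]
Choosing $\dot y$ concentrated near $0$ shows $\ell\ne0$. Finally, suppose $1$ were algebraically simple. Then $X=\R\dot q_*\oplus\operatorname{range}(\Pi-1)$, and $\ell$ would vanish on both summands.
\end{proof}

The best possible spectral situation is therefore the following.
\begin{itemize}
\item[(S)] The multiplier $1$ has algebraic multiplicity two, and all other multipliers satisfy $|\mu|<1$.
\end{itemize}
For the rate \eqref{rate} we will also need a nondegeneracy condition.
\begin{itemize}
\item[(N)] The multiplier $1$ is geometrically simple. For some $n$ and some integer $j\ne0$, both $\hat K'(2\pi j/T)$ and the $j$-th Fourier coefficient of $U_n$ along $q_*$ are nonzero.
\end{itemize}

\section{Floquet characteristic equation}\label{sec3}

In this section we linearize Sommerfeld's equation along a rectilinear Schott orbit and remove the delay.

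\begin{prop}\label{plin}
With $z(t)=y(t-T)-y(t)$, the linearization of \eqref{som} along $q_*=xe_1$ is
\begin{equation}\label{lin}
(M_j\dot y_j)^\cdot+Q_jy_j=g\big(c_j\dot z_j+\tfrac12\dot c_jz_j\big),\qquad j=1,2,3 .
\end{equation}
The coefficients $c_j>0$ are smooth functions of $\dot x$, and $c_1$ is given by \eqref{coef}.
\end{prop}

\begin{proof}
Let $v=\dot q_*(t)$ and define
\[
\Xi_n(t)y:=P_ny+\frac{n\cdot y}{1-n\cdot v}P_nv .
\]
The derivative of the map $v\mapsto P_nv/(1-n\cdot v)$ is $\Xi_n/(1-n\cdot v)$. In particular $\dot\Xi_nz=(n\cdot z)\,\Xi_n\dot v/(1-n\cdot v)$. By \eqref{vel}, the bracket in \eqref{som} therefore has the linearization $(\Xi_nz)^\cdot/(1-n\cdot v)$. The variation of $L_n$ does not contribute, because the bracket vanishes on $q_*$. For $\ba\perp n$ we have $L_n(v)\ba=(1-n\cdot v)\Xi_n^\top\ba$. So the linearized self-force is
\[
g\int_{S^2}\Xi_n^\top(\Xi_nz)^\cdot\,dn .
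\]
Since $v$ is parallel to $e_1$, the matrices $\int\Xi_n^\top\Xi_n\,dn$ and $\int\Xi_n^\top\dot\Xi_n\,dn$ commute with the reflections of $x_2$ and of $x_3$. Hence they are diagonal, with entries $c_j:=\int|\Xi_ne_j|^2dn>0$ and $\frac12\dot c_j$. The formula for $c_1$ follows from $\Xi_ne_1=P_ne_1/(1-n\cdot v)$. The matrices $\partial p/\partial\dot q$ and $V''(q_*)$ are diagonal as well, with entries $M_j$ and $Q_j$.
\end{proof}

A Floquet solution with multiplier $\mu$ satisfies $y(t-T)=\sigma y(t)$, where $\sigma=1/\mu$. Following \cite{F}, we let $\sigma$ vary freely in $\mathbb C$. Then \eqref{lin} turns into the $\tau$-periodic ODEs
\begin{equation}\label{ode}
(M_j\dot y)^\cdot+Q_jy=\zeta\big(c_j\dot y+\tfrac12\dot c_jy\big),\qquad
\zeta:=g(\sigma-1)=\frac{\gamma(\sigma-1)}{N\tau} .
\end{equation}
Let $W_j(\zeta)$ be the $2\times2$ Wronski matrix of \eqref{ode} over one minimal period $\tau$. The delay covers $N$ such periods. This gives the \emph{characteristic equation}
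\begin{equation}\label{char}
d_1(\sigma)d_2(\sigma)d_3(\sigma)=0,\qquad d_j(\sigma):=\det\big(1-\sigma W_j(\zeta)^N\big).
\end{equation}
We use a standard fact on linear $T$-periodic equations with the single delay $T$: the multipliers are the reciprocals of the roots of \eqref{char}, and their algebraic multiplicities are the orders of those roots. See \cite[section 8.3]{HVL} and \cite{KVL,SS}. The choice of the history space is irrelevant here, because generalized eigenfunctions extend to smooth solutions on $\R$.

\section{Wronski trace expansion}\label{sec4}

For large $N$ the parameter $\zeta$ is small, but $N\zeta$ is not. We first separate the effect of $\zeta$ into a scalar factor and a correction of order $\zeta^2$.

\begin{prop}\label{ptrace}
Let $\beta_j:=\frac12\int_0^\tau c_j/M_j\,dt>0$. Then $W_j(\zeta)$ is similar to $e^{\beta_j\zeta}\widetilde W_j(\zeta^2)$, where $\widetilde W_j(s)$ is the unimodular Wronski matrix of
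\begin{equation}\label{hill}
(M_j\dot{\tilde y})^\cdot+Q_j\tilde y=s\,\frac{c_j^2}{4M_j}\,\tilde y .
\end{equation}
Its trace $\Delta_j(s)$ is entire. We have $\Delta_j(0)=2\cos\vartheta_j$ for $j=2,3$, and
\begin{equation}\label{trace}
\Delta_1(s)=2-\operatorname{sign}(\tau')\,\tau^2w^2s+O(s^2).
\end{equation}
\end{prop}

\begin{proof}
The substitution $y=\tilde y\exp\big(\frac\zeta2\int_0^tc_j/M_j\big)$ transforms \eqref{ode} into \eqref{hill} with $s=\zeta^2$. Apart from the scalar exponential, the induced change of $(y,\dot y)$ is $\tau$-periodic. This proves similarity. Only \eqref{trace} remains to be shown.

At $s=0$, $j=1$, a fundamental matrix in the variables $(\tilde y,M_1\dot{\tilde y})$ is
\[
\Phi=\begin{pmatrix}\dot x&x_E\\ M_1\ddot x&M_1\dot x_E\end{pmatrix},\qquad
\det\Phi=M_1\dot x\dot x_E+x_E\,\partial_1V=\partial_EH=1 .
\]
Differentiation of $x(t+\tau(E),E)=x(t,E)$ with respect to $E$ gives
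\begin{equation}\label{jordan}
\Phi(\tau)=\Phi(0)J,\qquad J=\begin{pmatrix}1&-\tau'\\0&1\end{pmatrix}.
\end{equation}
By variation of constants,
\[
\Delta_1'(0)=\operatorname{tr}\Big[J\int_0^\tau\frac{c_1^2}{4M_1}\begin{pmatrix}-x_E\dot x&-x_E^2\\ \dot x^2&x_E\dot x\end{pmatrix}dt\Big]
=-\tau'\int_0^\tau\frac{c_1^2\dot x^2}{4M_1}\,dt .
\]
In view of \eqref{uw}, this is \eqref{trace}.
\end{proof}

The limit of $d_1$ will involve
\[
\Theta_b(\sigma):=1-\sigma e^{b(\sigma-1)},\qquad
\cB:=\{b:\ |\im b|<\pi,\ \re b>-\im b\,\cot(\im b)\},
\]
where $0\cot0:=1$. The set $\cB$ is the interior of the range of the principal branch of Lambert's function. In particular $b\mapsto be^b$ maps $\overline\cB$ onto $\mathbb C$; see \cite{Cor}. The next statement is a version of the known dominance of that branch \cite{SM}.

\begin{prop}\label{plam}
For $b\in\cB$, the only zero of $\Theta_b$ in $|\sigma|\le1$ is a simple zero at $1$. For $b\notin\overline\cB$ there is a zero in $|\sigma|<1$.
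\end{prop}

\begin{proof}
The case $b=0$ is clear. For $b\ne0$, the zeros solve $b\sigma e^{b\sigma}=be^b$. If $|\sigma|=1$, this implies $\re(b\sigma)=\re b$. If also $\sigma\ne1$, then $b\sigma=\bar b\neq b$. So $be^b$ is real, which means $\re b=-\im b\cot(\im b)$. This is impossible in $\cB$. The zero at $1$ is simple unless $b=-1\notin\cB$. Since $\cB$ is connected and contains $0$, the argument principle for $\Theta_b/(1-\sigma)$ proves the first claim.

For $b\notin\overline\cB$, choose $b'\in\overline\cB$ with $b'e^{b'}=be^b$. Then $b/b'\ne1$ is a zero of $\Theta_{b'}$. By the first claim and Hurwitz's theorem, $|b/b'|\ge1$. Equality would imply $b=\overline{b'}\in\overline\cB$. Hence $\sigma=b'/b$ is a zero of $\Theta_b$ in the open disk.
\end{proof}

\begin{prop}\label{pspec}
Under the assumptions of theorem \ref{thm2}(i), conditions (S) and (N) hold for large $N$. For small $\gamma$ they hold without this restriction on $N$. Under the assumptions of theorem \ref{thm2}(ii), there is a multiplier $|\mu|>1$ for large $N$.
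\end{prop}

\begin{proof}
All estimates are uniform for $E\in I$ and $|\sigma|\le2$, where $\zeta=O(\gamma/N)$.

\emph{Step 1: Transverse roots.} Let $j=2,3$. By \eqref{ell} the eigenvalues $e^{\pm i\vartheta_j}$ of $\widetilde W_j(0)$ are simple. By proposition \ref{ptrace}, the eigenvalues of $W_j(\zeta)^N$ are
\[
\exp\Big(\pm iN\vartheta_j+\frac{\gamma\beta_j}\tau(\sigma-1)+O\Big(\frac{\gamma^2}N|\sigma-1|^2\Big)\Big).
\]
In the closed unit disk we have $|\sigma-1|^2\le2(1-\re\sigma)$. For small $\gamma/N$, both eigenvalues therefore have modulus less than one, unless $\sigma=1$. Moreover $d_j(1)=2-2\cos N\vartheta_j\ne0$ in case (i). So $d_j$ has no zeros in the closed disk.

\emph{Step 2: Longitudinal roots.} Write $\Delta_1(\zeta^2)=2\cosh\chi$ with small $\chi$. By \eqref{trace}, $\chi^2=-\operatorname{sign}(\tau')\tau^2w^2\zeta^2+O(\zeta^4)$. With $\xi:=\sigma e^{N\beta_1\zeta}=\sigma e^{\gamma u(\sigma-1)}$ we obtain
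\begin{equation}\label{d1}
d_1=(1-\xi)^2-2\xi(\cosh N\chi-1).
\end{equation}
This vanishes at least to second order at $\sigma=1$. For $N\to\infty$ it converges uniformly to $\Theta_{b_+}\Theta_{b_-}$, where
\[
b_\pm=\gamma(u\pm iw)\quad\text{if }\tau'>0,\qquad b_\pm=\gamma(u\pm w)\quad\text{if }\tau'<0 .
\]
In the first case, $b_\pm\in\cB$ means $\gamma w<\pi$ and $\cot(\gamma w)>-u/w$. In the second case it means $\gamma(u-w)>-1$. Both conditions are equivalent to $\gamma<\gamma_{\rm crit}$. For $\gamma>\gamma_{\rm crit}$ we have $b_-\notin\overline\cB$.

We apply proposition \ref{plam} and Hurwitz's theorem along arbitrary convergent sequences of energies in $I$. In case (i), $d_1$ has exactly two zeros in a neighborhood of the closed disk, for large $N$. By \eqref{d1} both lie at $\sigma=1$. Together with step 1 this proves (S). In case (ii), $d_1$ has a zero in the open disk. For $\gamma\to0$, finally, $d_1\to(1-\sigma)^2$ uniformly in $N\ge1$, and (S) follows in the same way.

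\emph{Step 3: Nondegeneracy.} A $T$-periodic solution of \eqref{lin} has $z=0$, and so solves the uncharged linearization. By \eqref{jordan}, $\tau'\ne0$ and $N\vartheta_j\notin2\pi\Z$, it is a multiple of $\dot q_*$. All zeros of $\hat K=-2i\sqrt g\sin\kappa R$ are simple, and $U_n=\dot q_*$ is nonconstant for $n\perp e_1$. This proves (N).
\end{proof}

\section{Radiationless orbits of smooth charges}\label{sec5}

For smooth resonant $\rho$ the self-force need not vanish on periodic motions. In this section we show that resonance still makes it reversible in time. This suffices to find orbits in the Duffing type potential
\begin{equation}\label{V0}
V_0=\tfrac12(\alpha_1x_1^2+\alpha_2x_2^2+\alpha_3x_3^2)+\tfrac14\nu x_1^4,\qquad\alpha_j,\nu>0 .
\end{equation}
We fix $r=1$.

\begin{prop}\label{psmooth}
Let $m,\rho$ be as in theorem \ref{thm1}. The coefficients of \eqref{V0} can be chosen such that every smooth $V$ which is $C^2$-close to $V_0$ on the unit ball has a radiationless orbit with property (S). If infinitely many of the zeros \eqref{res} are simple, then (N) can be achieved as well.
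\end{prop}

\begin{proof}
\emph{Step 1: The rest state.} Since $\int P_n\,dn=\frac{8\pi}3\,\mathrm{id}$, the linearization of \eqref{dde} at $q=0$ has the characteristic functions
\[
D_j(\lambda)=m\lambda^2+\alpha_j+\lambda\Gamma(\lambda),\qquad
\Gamma(\lambda):=\frac{8\pi}3\int_0^\infty G(s)e^{-\lambda s}ds .
\]
The function $\Gamma$ is bounded in $\re\lambda\ge0$, and $\re\Gamma(i\kappa)=\frac{4\pi}3|\hat K(\kappa)|^2\ge0$. So $\re\Gamma\ge0$ in that half plane, and
\[
\re\big(D_j(\lambda)/\lambda\big)\ge m\re\lambda .
\]
Hence there are no roots with $\re\lambda>0$, and imaginary roots are simple. Also $D_j(0)\ne0$. The point $i\kappa$ is a root if, and only if,
\[
\hat K(\kappa)=0\quad\text{and}\quad\alpha_j=\alpha_*(\kappa):=m\kappa^2+\kappa\im\Gamma(i\kappa).
\]
Integration by parts shows that the even function $\alpha_*-m\kappa^2$ and its derivative are bounded. We replace $\omega$ by a large integer multiple, which preserves \eqref{res}. Then $\alpha_*(\omega)>0$, and $\alpha_*$ takes this value only at $\pm\omega$. Under the additional assumption we choose a multiple which is a simple zero of $\hat\rho$. Put $T=2\pi/\omega$, and fix $\alpha_2,\alpha_3>0$ outside the countable set $\alpha_*(\{\hat K=0\})$.

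For $\alpha_1=\alpha_*(\omega)$, the only roots with $\re\lambda\ge0$ are now the simple roots $\pm i\omega$ of $D_1$. Thus the linearized time-$T$ map at the rest state has the eigenvalue $1$ with algebraic multiplicity two. The rest of its spectrum lies in a disk of radius less than one.

\emph{Step 2: Reversibility.} Let $q$ be $T$-periodic, and $\tilde q(t):=q(-t)$. Substitute $n\mapsto-n$ in \eqref{dde}, and use $L_{-n}(-v)=L_n(v)$. In terms of the quantities $\theta_n,U_n$ of $q$, we obtain
\[
F[\tilde q](-t)=\int_{S^2}L_n(\dot q(t))\int_0^\infty G(s)\,U_n(\theta_n(t)+s)\,ds\,dn .
\]
Resonance gives $G*U_n=0$, and $G$ is even. So the right side equals $F[q](t)$. Therefore
\[
\cG(q,\alpha_1):=\dot p+\nabla V_0(q)-F[q],\qquad p=m\dot q/\sqrt{1-\dot q^2},
\]
commutes with time reversal. It is a smooth map from small $T$-periodic $C^2$ functions to $T$-periodic continuous functions, and it is odd in $q$.

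\emph{Step 3: Bifurcation.} Restrict $\cG$ to functions which are even in $t$. At $q=0$, $\alpha_1=\alpha_*(\omega)$, the derivative $\cG_q$ is the Fourier multiplier with symbols $D_j(ik\omega)$, $k\in\Z$. It is Fredholm of index zero. By step 1, its kernel and a complement of its range are both spanned by $e_1\cos\omega t$. The derivative of $\cG_q$ with respect to $\alpha_1$ fixes this vector. The theorem of Crandall and Rabinowitz on bifurcation from a simple eigenvalue \cite{CR} gives a smooth branch of solutions
\[
q_a=a\,e_1\cos\omega t+O(a^3),\qquad\alpha_1(a)=\alpha_*(\omega)+(\nu_0-\tfrac34\nu)a^2+O(a^4).
\]
The expansions follow from oddness and from projection of the cubic terms onto $e_1\cos\omega t$. The constant $\nu_0$ does not depend on $\nu$. Fix $\nu>0$ with $\frac34\nu\ne\nu_0$. Then $\alpha_1'(a)\ne0$ for small $a>0$.

Consider the map $(y,s)\mapsto\cG_qy+s\,a^{-1}\cG_{\alpha_1}$ along the branch. In the limit $a=0$ it is onto and has a one-dimensional kernel, because $a^{-1}\cG_{\alpha_1}\to e_1\cos\omega t$. The same then holds for small $a$. The kernel is spanned by $(\partial_aq_a,\,a\alpha_1'(a))$, whose second entry is nonzero. So $\cG_q$ is injective, and hence invertible, on even functions.

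\emph{Step 4: Multipliers.} For $a\to0$, the operator $\Pi$ of $q_a$ converges in norm to the time-$T$ map of step 1. For small $a>0$ it has exactly two multipliers near $1$, counted with multiplicity, and all others lie in the open unit disk. By proposition \ref{pexp}, both equal $1$. This proves (S).

Eigenfunctions for the multiplier $1$ form the kernel of $\cG_q$ on all $T$-periodic functions. By step 2 this kernel splits into an even and an odd part. The even part is trivial by step 3. The odd part has dimension at most one, since it has dimension one at $a=0$. Moreover $U_n(\theta)=-a\omega\sin(\omega\theta)P_ne_1+O(a^2)$. This proves (N) if $\omega$ is a simple zero.

\emph{Step 5: Perturbation of the potential.} Fix a small $a>0$, and $\alpha_1=\alpha_1(a)$. By step 3 and the implicit function theorem, the even $T$-periodic solution persists under $C^2$-small changes of the potential. It is smooth if $V$ is, by repeated use of the equation. The operator $\Pi$ varies continuously in norm, so step 4 applies again.
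\end{proof}

\section{Proof of main results}\label{sec6}

Under condition (S), the energy excess $\eta$ of \eqref{e3} is the only neutral variable besides the phase. It is linear in the distance from the orbit, to leading order, whereas the radiated power is quadratic. A positive excess therefore cannot be radiated away in finite time. The following proposition makes this precise in the presence of incoming waves.

\begin{prop}\label{ptrap}
Let $q_*$ be a radiationless orbit with property (S). Then there is $\Lambda$ such that, for all small $\delta>0$,
\[
\mathcal C_\delta:=\{y\in X:\ \|y\|<\Lambda\eta(y)<\Lambda\delta\}
\]
is open and nonempty. If the initial deviation $y$ lies in $\mathcal C_\delta$, and
\begin{equation}\label{force}
|f(t)|\le\eta(y)^2(1+t)^{-2}
\end{equation}
as long as $|q|\le r$, then $\dist(t)\le C\delta$ for all $t\ge0$. If (N) holds as well, then these solutions satisfy \eqref{rate}, and $q_*$ is Lyapunov unstable for $f=0$.
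\end{prop}

\begin{proof}
\emph{Step 1: Splitting.} Let $P^s$ be the spectral projection of $\Pi$ for the spectrum inside the unit disk. By \eqref{left}, $\ell P^s=\lim_k\ell\,\Pi^kP^s=0$. So the generalized eigenspace of $1$ has a basis $\dot q_*,\psi$ with $\ell(\psi)=1$. Since $\ell(\Pi\psi-\psi)=0$, we have $\Pi\psi=\psi+s_0\dot q_*$ for some $s_0\in\R$. Put $\Lambda:=4\|\psi\|$. The set $\mathcal C_\delta$ is open by continuity of $\eta$. By \eqref{e3} it contains all small positive multiples of $\psi$.

\emph{Step 2: Radiation of $\psi$.} Define a continuous seminorm on $X$ by
\[
[y]^2:=\int_0^T\!\!\int_{S^2}|\mathcal A_n(t)y^{\rm lin}_t|^2\,dn\,dt .
\]
Paths of period $T$ do not radiate. Hence $\mathcal A_n$ annihilates $T$-periodic functions, and $[\dot q_*]=0$. We claim that (N) implies $[\psi]>0$.

By (N), $s_0\ne0$. The solution with history $\psi$ differs from $(s_0/T)(t\dot q_*-q_*)$ by a $T$-periodic function. Now $t\dot q_*-q_*$ is the derivative at $\lambda=1$ of the paths $q_*(\lambda t)/\lambda$. For these paths, $U_n(\theta)$ is replaced by $U_n(\lambda\theta)$. Let $\omega=2\pi/T$, and let $U_{n,j}$ denote the Fourier coefficients of $U_n$. Then
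\[
\partial_\lambda\big(K*U_n(\lambda\,\cdot)\big)(\theta)\big|_{\lambda=1}=\sum_jj\omega\,\hat K'(j\omega)\,U_{n,j}\,e^{ij\omega\theta}.
\]
By (N), this does not vanish identically, for an open set of directions $n$. The claim follows.

\emph{Step 3: One return.} Fix an integer $k\ge2$ with $kT\ge h+2$ and $\|\Pi^kP^s\|\le\frac14$. Under (N) we also require $[\Pi^{k-2}P^sy]\le[\psi]\,\|y\|/(2\Lambda)$ for all $y$. Consider an initial deviation $y$ with small $\eta=\eta(y)$ of either sign, such that
\begin{equation}\label{hyp}
\|y\|\le\Lambda|\eta|,\qquad\phi:=\sup\nolimits_{[0,kT+1]}|f|\le\eta^2 .
\end{equation}
Decompose
\[
\Pi^ky=\varsigma\,\dot q_*+\ell(y)\psi+\Pi^kP^sy,\qquad\varsigma=O(\eta).
\]
We stop at the time $t^+:=kT-\varsigma$ and put $y^+:=q_{t^+}-(q_*)_0$, $\eta^+:=\eta(y^+)$. The shift by $\varsigma$ changes $q_*$ by $-\varsigma\dot q_*+O(\eta^2)$. By the second line of \eqref{e4}, it changes $y^{\rm lin}$ only by $O(\eta^2)$ in $X$. The first line of \eqref{e4}, and $\ell(y)=\eta+O(\eta^2)$, now give $y^+=\eta\psi+\Pi^kP^sy+O(\eta^2)$. Thus
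\begin{equation}\label{step1}
\|y^+\|\le\tfrac12\Lambda|\eta|+C\eta^2 .
\end{equation}
Integration of \eqref{bal}, with \eqref{e2}, yields
\begin{equation}\label{step2}
-C\eta^2\le\eta^+-\eta\le-c_0\eta^2+C\phi ,
\end{equation}
at first with $c_0=0$. Under (N) we may take $c_0>0$. Indeed, the $L^2$ norm of $A_n(t)$ over $[(k-2)T,(k-1)T]\times S^2$ is then
\[
[\Pi^{k-2}y]+O(\eta^2)\ge\tfrac12[\psi]\,|\eta|-O(\eta^2).
\]
For small $\eta$, estimates \eqref{step1} and \eqref{step2} imply $\|y^+\|\le\Lambda|\eta^+|$.

\emph{Step 4: Iteration.} Start in $\mathcal C_\delta$, with excess $\eta_0$, and repeat step 3. This gives return times $t_j\ge j$ with $t_j=O(j)$, excesses $\eta_j$, and forcing bounds $\phi_j\le\eta_0^2(1+j)^{-2}$. We show by induction that
\begin{equation}\label{ind}
\frac{\eta_0}{1+j}\le\eta_j\le2\eta_0 .
\end{equation}
The lower bound ensures $\phi_j\le\eta_j^2$, so that \eqref{hyp} holds at the $j$-th return. Let $4C\delta\le1$. Then $s\mapsto s-Cs^2$ increases on $[0,2\delta]$, and \eqref{step2} gives
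\[
\eta_{j+1}\ge\frac{\eta_0}{1+j}\Big(1-\frac{C\eta_0}{1+j}\Big)\ge\frac{\eta_0}{2+j},\qquad
\eta_{j+1}\le\eta_0+C\sum_i\phi_i\le2\eta_0 .
\]
This proves \eqref{ind}. For $t_j\le t\le t_{j+1}$, estimate \eqref{e4} gives $\dist(t)=O(\eta_j)$. Conversely, $\cE(t)-\cE_*=\eta_j+O(\eta_j^2)$ and $\cE(t)-\cE_*=O(\dist(t))$. So $\dist(t)$ is comparable to $\eta_j$. This proves the bound $C\delta$, and the lower bound in \eqref{rate}.

\emph{Step 5: Convergence and instability.} Assume (N), and let $8c_0\delta\le1$. Choose $C'\ge1$ with $c_0C'^2\ge C'+C$. We claim $\eta_j\le C'/(1+j)$, which is clear for $j=0$. If $C'/(1+j)\le1/(2c_0)$, then monotonicity of $s\mapsto s-c_0s^2$ and \eqref{step2} give
\[
\eta_{j+1}\le\frac{C'}{1+j}-\frac{c_0C'^2-C}{(1+j)^2}\le\frac{C'}{2+j}.
\]
Otherwise $\eta_{j+1}\le2\delta\le1/(4c_0)\le C'/(2+j)$. This completes the proof of \eqref{rate}.

Finally let $f=0$, and start from an arbitrarily small negative multiple of $\psi$. Step 3 gives $|\eta_{j+1}|\ge|\eta_j|+c_0\eta_j^2$ until $|\eta_j|$ exceeds a fixed number. The solution therefore leaves a fixed neighborhood of the orbit.
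\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
Proposition \ref{psmooth} provides $V_0$ and $q_*$. It remains to pass from histories to field data. Pick $y\in\mathcal C_{\delta'}$, with $\delta'$ small compared to $\delta$. Extend the history $q_*+y$ to a $C^1$ path $\varphi$ on $(-\infty,0]$ which stays in $|x|<1$, has speed less than one, and is constant in the remote past. Its retarded field at $t=0$ is smooth, and equals a Coulomb field outside a ball. Together with the position and momentum at $t=0$, it defines a point $Y\in\mathcal M$.

Let $Y'\in\mathcal M$ have a small distance $\epsilon$ from $Y$. Add a smooth correction of size $O(\epsilon)$, supported in $[-1,0]$, to $\varphi$, such that the new path $\varphi'$ ends with the position and momentum of $Y'$. By Duhamel's formula and finite propagation speed, the retarded fields of $\varphi$ and $\varphi'$ at $t=0$ differ by $O(\epsilon)$ in $C^1$, and only in a fixed ball. So the field of $Y'$ is the retarded field of $\varphi'$ plus a divergence free field $Z_0$ with $\|Z_0\|_*=O(\epsilon)$.

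The latter evolves as a free Maxwell field $Z$. By Kirchhoff's formula, $|Z(t,x)|$ is bounded by a constant times the maximum of $|Z_0|+t|\nabla Z_0|$ on the sphere of radius $t$ around $x$. By \eqref{norm} this is $O(\epsilon)(1+t)^{-2}$ for $|x|\le1+R$. Hence the trajectory of $Y'$ solves \eqref{dde} with the history $\varphi'$ and with $|f(t)|\le C\epsilon(1+t)^{-2}$, as long as $|q|\le1$.

For small $\epsilon$, the deviation $y'$ of $\varphi'$ lies in $\mathcal C_{\delta'}$ and has $\eta(y')>\eta(y)/2$. So \eqref{force} holds. Proposition \ref{ptrap} therefore applies on a whole neighborhood $\mathcal U$ of $Y$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
Claim (ii) is part of proposition \ref{pspec}. In case (i), that proposition provides (S) and (N). Proposition \ref{ptrap} with $f=0$ then gives half-stability.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
The solution stays rectilinear, by symmetry and uniqueness. Put $Z:=(q,p)$ and $d:=H-E'$. As long as $Z$ remains in the annulus, we have $|\dot d|\le|F|\le C_1g$ and $0\le\cE-H\le C_1g$. Choose $C>C_1(1+h)$. By \eqref{bal},
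\[
H(t)\le\cE(t)\le\cE(0)<E'' ,
\]
so the outer boundary is never reached. Moreover $|F|<d$ on $[0,h]$.

For $t\ge h$, the function $Z$ is Lipschitz on $[t-h,t]$ with a uniform constant. By \eqref{sn}, $|s_n-T|\le C_2|q(t)-q(t-T)|$. Hence $|F(t)|\le C_3g\,|Z(t)-Z(t-T)|$. The time-$T$ map of the uncharged equation is the identity on $H=E'$. Comparison with that flow gives
\[
|F(t)|\le C_4\,g\Big(d(t)+\max_{[t-T,t]}|F|\Big).
\]
Suppose $t>h$ is the first time at which $|F|=d$. Up to that time $|\dot d|\le d$. So $d(t)>0$, and the maximum above is at most $e^Td(t)$. For $C_4g(1+e^T)<1$ we obtain $|F(t)|<d(t)$, a contradiction. Thus $d>0$ for all time.

The dissipation in \eqref{bal} is therefore integrable. By the Arzel\`a--Ascoli theorem, every sequence of time shifts $t_j\to\infty$ of $q$ has a subsequence which converges locally in $C^1$. Each limit satisfies $U_n(\theta-T)=U_n(\theta)$ for all $n,\theta$, and so solves the uncharged equation. Taking $n\perp e_1$ shows that its velocity is $T$-periodic. Being bounded, the limit itself is $T$-periodic. Its energy lies in $[E',E'')$, and hence equals $E'$.
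\end{proof}

\section{Examples}\label{sec7}

We first give densities for theorem \ref{thm1}. Average any smooth radial density $\rho_0$ over all translations by vectors of a fixed length $R_0>0$. The result $\rho$ is smooth and radial, has the same total charge, and satisfies
\[
\hat\rho(\kappa)=\frac{\sin\kappa R_0}{\kappa R_0}\,\hat\rho_0(\kappa).
\]
It is resonant with $\omega=\pi/R_0$, and it is nonnegative if $\rho_0$ is. If $\rho_0$ satisfies the Wiener condition, then all zeros are simple. For $R_0\to0$ we have $\rho\to\rho_0$ in $C^\infty$. So every density covered by the damping theorem of \cite{KS} is a limit of densities for which, in suitable potentials, an open set of solutions converges to a periodic orbit. The Coulomb rate in \eqref{norm} is the one that matches \eqref{force}. We make no claim for more slowly decaying fields.

Next consider the sphere in the harmonic trap $\frac m2\sum_j\Omega_j^2x_j^2$. By \eqref{period}, the period increases from $2\pi/\Omega_1$ to infinity. There is exactly one Schott orbit on the $x_1$-axis for each integer
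\[
1\le N<\Omega_1R/\pi ,
\]
and larger $N$ means lower energy. Theorem \ref{thm3} applies between any two consecutive levels, and on any bounded energy range above the highest one. A weakly charged sphere which starts on the axis above the lowest level, and not within $O(g)$ of a level, thus never comes to rest. It radiates down to the next level and keeps oscillating there.

We finally evaluate the threshold \eqref{crit} in this trap, for small peak velocity $v_0$. Here $c_1\to8\pi/3$, $M_1\to m$ and $\tau'/\tau\to3/(8m)$. Hence $u\to4\pi/(3m)$ and $w\sim\frac{\sqrt3}4v_0u$. In terms of the electromagnetic mass $m_{\rm em}=e^2/(6\pi R)=\frac{8\pi}3\gamma$, the threshold reads
\[
\Big(\frac{m_{\rm em}}m\Big)_{\rm crit}\sim\frac{8\pi}{\sqrt3\,v_0},\qquad v_0\to0 .
\]
At the threshold, a complex pair of multipliers of the limiting equation crosses the unit circle. We have not studied the resulting bifurcation.

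\end{document}
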